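\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,bbm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\Mpr}{\overline{\mathbf{M}}_{\mathrm{pr}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}

\title[Simple transitive $2$-representations in type $B_2$]
{A short proof of the classification of simple transitive
$2$-representations of Soergel bimodules in type $B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Zimmermann's theorem that, for Soergel
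bimodules over the coinvariant algebra of type $B_2$, the only simple
transitive $2$-representations are the cell $2$-representations. The proof
uses dual bases, adjunction and a count of composition factors. It requires no
earlier classification result and no analysis of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Mazorchuk and Miemietz introduced cell $2$-representations of fiat
$2$-categories in \cite{MM1,MM2}, and the wider class of simple transitive
$2$-representations in \cite{MM5}. They showed in \cite{MM5} that the two
classes agree for Soergel bimodules in type $A$. Their argument needs strongly
regular cells, and the smallest Weyl group which has a cell of another kind is
that of type $B_2$. This case was settled by Zimmermann \cite[Theorem~A]{Zi}.
The purpose of this paper is to give a simpler proof of his result (see
Theorem~\ref{main}).

{\bf Theorem~A.}
{\it Let $\cS$ be the $2$-category of Soergel bimodules over the coinvariant
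algebra of type $B_2$. For every simple transitive $2$-representation $\M$ of
$\cS$, there is a left cell $\cL$ such that $\M$ is equivalent to the cell
$2$-representation $\mathbf{C}_{\cL}$.}

The proof in \cite{Zi} first finds the rank of $\M$ and the matrices by which
the generators act. This takes the representation theory of the dihedral
group, the Perron-Frobenius Theorem, the classification from \cite{MM5} and a
study of extensions between simple objects. An equivalence is then obtained
from projective resolutions and a comparison of Cartan matrices. Later work
put the theorem into a general framework. The papers \cite{KMMZ,MT} relate the
dihedral case to Dynkin diagrams. For an arbitrary finite Coxeter group, the
problem is reduced in \cite{MMMZ,MMMTZ}, by way of coalgebra $1$-morphisms and
a double centralizer theorem, to the classification of module categories over
certain fusion categories; see \cite{Mi} for a recent survey.

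We use none of these results, and we never determine the decategorification of
$\M$. Instead, we look for one simple object $L$ in the abelianization of $\M$
and one $1$-morphism $E$ such that $\Hom(L,EL)$ is spanned by a $2$-morphism
$\one\to E$. Up to swapping the simple reflections $s$ and $t$, the
$1$-morphism $E$ is $\one$, $\theta_s\theta_t\theta_s$ or $\theta_{w_0}$. In
each case, the square of $E$ acts as a multiple of $E$, and this forces $EL$ to
be projective. Evaluation at $L$ is then the desired equivalence, by the same
argument in all three cases. In the main case, the existence of $L$ comes down
to the inequality $2<4$.

Several of the ideas are borrowed. Evaluation at a simple object is the method
of \cite{MM1,MM5,Zi}, and fullness of evaluation is part of the notion of
strong simplicity from \cite[Subsection~6.2]{MM1}.
Proposition~\ref{projective} is essentially a special case of
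\cite[Theorem~2]{KMMZ}. Its proof follows the principle, used in
\cite{MM5,Zi,KMMZ}, that a minimal projective presentation which stays minimal
under the action generates a proper ideal. Our explicit $E$ makes the
Perron-Frobenius theory behind \cite[Theorem~2]{KMMZ} unnecessary. That a
non-zero $\theta_sL$ has simple socle is deduced in
\cite[Subsection~3.4]{MaMa} from the classification in \cite{MM5}, and is
analogous to a result for $\mathfrak{sl}_2$-categorifications in \cite{CR}.
We obtain what we need of it directly from two standard identities of Soergel
calculus, cf.\ \cite{El}. Finally, our object $L$ corresponds to a leaf of the
Dynkin diagram of \cite{KMMZ,MT}. What we add is the observation that a leaf
can be found without knowing the diagram, and that one leaf determines the
$2$-representation.

Section~\ref{sprelim} fixes the terminology. In Section~\ref{ssoergel} we
recall Soergel bimodules and study their action on simple objects.
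Section~\ref{ssimple} gives a criterion for a simple transitive
$2$-representation to be a cell $2$-representation, and Section~\ref{sd4}
verifies this criterion for $\cS$.

\section{Preliminaries}\label{sprelim}

\subsection{Notation}

The ground field is $\C$. Throughout, $\cC$ is a fiat $2$-category in the
sense of \cite{MM1}, with a single object $\clubsuit$ and identity
$1$-morphism $\one$. Thus each $1$-morphism $F$ has a two-sided adjoint $F^*$.
We call $F$ \emph{self-adjoint} if $F^*\cong F$. Composition of $1$-morphisms
is written $FG$, and $\add$ denotes the closure under isomorphisms, finite
direct sums and direct summands.

\subsection{$2$-representations}

A \emph{finitary $2$-representation} $\M$ is a strict $\C$-linear action of
$\cC$ on a category $\M(\clubsuit)$ which is equivalent to the category of
finite dimensional projective modules over a finite dimensional algebra. We
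write $FX$ for the action of a $1$-morphism $F$ on an object $X$, and
$\alpha_X$ for the component at $X$ of a $2$-morphism $\alpha$. An
\emph{equivalence} of $2$-representations is a $2$-natural transformation
whose underlying functor is an equivalence; such a transformation has an
inverse, see \cite[Subsection~2.4]{MM3}.

A non-zero $\M$ is \emph{transitive} if $\add\{FX: F\in\cC\}=\M(\clubsuit)$
for each $X\neq0$. It is \emph{simple transitive} if, moreover, zero is the
only proper $\cC$-stable ideal of $\M(\clubsuit)$.

\subsection{Abelianization}

The action of $\cC$ extends to the \emph{abelianization} $\Mb$, whose
underlying category is equivalent to that of all finite dimensional modules
over the same algebra, see \cite[Subsection~4.2]{MM2}. The projective objects
form a $2$-subrepresentation $\Mpr$ which is equivalent to $\M$. If
$u:\one\to F^*F$ is the unit of adjunction, then we have natural isomorphisms
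\begin{equation}\label{adj}
\Hom(FX,Y)\cong\Hom(X,F^*Y),\qquad g\mapsto F^*(g)\circ u_X .
\end{equation}
Having adjoints on both sides, all $1$-morphisms act on $\Mb$ by exact
functors. In particular, $F$ \emph{acts as zero} on $\M$ if and only if it
annihilates every simple object of $\Mb$.

\subsection{Cell $2$-representations}\label{scell}

Two indecomposable $1$-morphisms $G$ and $G'$ lie in the same \emph{left cell}
if $\add\{FG:F\in\cC\}=\add\{FG':F\in\cC\}$. For the left cell $\cL$ of $G$,
let $\mathbf{N}_{\cL}$ be the $2$-representation given by left multiplication
on this category. A stable ideal of $\mathbf{N}_{\cL}$ is proper exactly when
it does not contain $\mathrm{id}_G$. As $\End(G)$ is local, there is a unique
maximal proper stable ideal. The quotient by it is the \emph{cell
$2$-representation} $\mathbf{C}_{\cL}$, see \cite[Subsection~6.5]{MM2}.

\section{Soergel bimodules}\label{ssoergel}

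\subsection{Soergel bimodules in type $B_2$}

Let $D_4=\langle s,t\mid s^2=t^2=(st)^4=e\rangle$, with longest element
$w_0=stst$, and let $C$ be its coinvariant algebra. This is a graded
commutative local Frobenius algebra of dimension $8$. We denote its maximal
ideal by $C_+$ and fix $z$ spanning its socle. For $r\in\{s,t\}$, the algebra
$C$ is free over the subalgebra $C^r$ of $r$-invariants, with basis
$1,\alpha_r$, where $\alpha_r$ is the simple root. Up to a scalar, the Demazure
operator is given by $\partial_r(x+\alpha_ry)=y$ for $x,y\in C^r$. We have
$\partial_t\partial_s\partial_t\partial_s(z)\in\C\setminus\{0\}$, see
\cite{De}.

Soergel bimodules are the objects in the additive closure of all tensor
products over $C$ of the bimodules $\theta_s=C\otimes_{C^s}C$ and
$\theta_t=C\otimes_{C^t}C$. The functors of tensoring with them are the
$1$-morphisms of the fiat $2$-category $\cS$, whose $2$-morphisms correspond
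to bimodule maps. We identify each bimodule with its functor.

The indecomposable $1$-morphisms $\theta_w$ are indexed by $w\in D_4$, with
$\theta_e=\one$ and $\theta_w^*\cong\theta_{w^{-1}}$. We write $\cL_w$ for the
left cell of $\theta_w$. By Soergel's theorem \cite{So92,So07}, see also
\cite{El}, the $\theta_w$ multiply like the Kazhdan-Lusztig basis elements
$\sum_{v\leq w}v$ of $\mathbb{Z}[D_4]$. Hence we have
\begin{equation}\label{mult}
\begin{gathered}
\theta_s\theta_s\cong\theta_s^{\oplus2},\qquad
\theta_s\theta_t\cong\theta_{st},\qquad
\theta_s\theta_t\theta_s\cong\theta_s\oplus\theta_{sts},\\
(\theta_s\theta_t)^2\cong(\theta_s\theta_t)^{\oplus2}\oplus\theta_{w_0},\qquad
\theta_s\theta_{w_0}\cong\theta_{w_0}\theta_s\cong\theta_{w_0}^{\oplus2},
\end{gathered}
\end{equation}
and the same with $s$ and $t$ swapped. The next fact is well known; we include
the argument for completeness.

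\begin{lemma}\label{longest}
We have $\theta_{w_0}\cong C\otimes_{\C}C$.
\end{lemma}

\begin{proof}
Map $C\otimes_{\C}C$ to $(\theta_s\theta_t)^2$ by
$x\otimes y\mapsto x\otimes1\otimes1\otimes1\otimes y$. The linear map
\[
x_0\otimes\dots\otimes x_4\mapsto
\partial_t(\partial_s(\partial_t(\partial_s(x_0)x_1)x_2)x_3)x_4
\]
does not vanish on the image of $z\otimes z$, which spans the socle of
$C\otimes_{\C}C$. So the indecomposable injective bimodule $C\otimes_{\C}C$
embeds into $(\theta_s\theta_t)^2\cong\theta_{st}^{\oplus2}\oplus\theta_{w_0}$
and is a direct summand. It has dimension $64$, while $\dim\theta_{st}=32$.
\end{proof}

\subsection{Dual bases}

Let $\theta$ be one of $\theta_s$, $\theta_t$, $\theta_{w_0}$. Then
$\theta=C\otimes_BC$, where $B$ is $C^s$, $C^t$ or $\C$, and $C$ is free over
$B$ of rank $k=2$, $2$ or $8$, respectively. In particular,
$\theta\theta=C\otimes_BC\otimes_BC\cong\theta^{\oplus k}$.

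There are a $B$-linear map $\partial:C\to B$ and $B$-bases $(a_i)$ and $(b_i)$
of $C$ such that
\[
\partial(a_ib_j)=\delta_{ij},\qquad b_1=1,\qquad b_2,\dots,b_k\in C_+.
\]
For $B=C^r$, take $\partial=\partial_r$, $(a_1,a_2)=(\alpha_r,1)$ and
$(b_1,b_2)=(1,\alpha_r)$. For $B=\C$, take a Frobenius form and the basis dual
to any basis $(b_i)$ as above. For all $y\in C$, we then have
$y=\sum_ia_i\partial(b_iy)=\sum_i\partial(ya_i)b_i$, and it follows that
$\sum_iya_i\otimes b_i=\sum_ia_i\otimes b_iy$ in $\theta$. Thus we have
$2$-morphisms
\begin{align*}
\eta&:\one\to\theta, & x&\mapsto\textstyle\sum_ixa_i\otimes b_i,\\
\varepsilon&:\theta\to\one, & x\otimes y&\mapsto xy,\\
D&:\theta\theta\to\theta\theta, &
x\otimes y\otimes x'&\mapsto x\otimes\partial(y)\otimes x',
\end{align*}
and these satisfy
\[
\eta\varepsilon(x\otimes y)=\sum_ia_ix\otimes yb_i,\qquad
x\otimes y\otimes x'=\sum_ix\otimes a_i\partial(b_iy)\otimes x'.
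\]

Now let $\M$ be a finitary $2$-representation of $\cS$. Every
$c\in C=\End(\one)$ gives an endomorphism $c_X$ of each object $X$ of $\Mb$,
natural in $X$. Evaluated at $X$, the last two identities read
\begin{align}
\eta_X\circ\varepsilon_X&=\sum_i(a_i)_{\theta X}\circ\theta\big((b_i)_X\big),
\label{id1}\\
\mathrm{id}_{\theta\theta X}&=\sum_i\theta\big((a_i)_{\theta X}\big)\circ D_X
\circ\theta\big((b_i)_{\theta X}\big).\label{id2}
\end{align}

\subsection{The action on simple objects}

\begin{lemma}\label{socle}
Let $L$ be a simple object of $\Mb$ with $\theta L\neq0$. Then $\Hom(L,\theta L)$
is one-dimensional and spanned by $\eta_L$. Moreover, $\dim\End(\theta L)=k$.
\end{lemma}

\begin{proof}
For $i>1$, the endomorphism $(b_i)_L$ is nilpotent and hence zero. So
\eqref{id1} gives $(a_1)_{\theta L}=\eta_L\circ\varepsilon_L$. If $\pi$ denotes
the projection of $\theta L$ onto the cokernel of $\eta_L$, it follows that
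$\pi\circ(a_1)_{\theta L}=0$. For any $f:L\to\theta L$, the identity
\eqref{id2} and naturality of $b_i$ give
\[
\theta(\pi\circ f)=\sum_i\theta\big(\pi\circ(a_i)_{\theta L}\big)\circ D_L\circ
\theta\big(f\circ(b_i)_L\big)=0,
\]
since the left factor vanishes for $i=1$ and the right factor vanishes for
$i>1$. If $\pi\circ f$ were non-zero, it would be a monomorphism, and so would
$\theta(\pi\circ f)$, contradicting $\theta L\neq0$. Hence $\pi\circ f=0$, and
$f\in\C\eta_L$ by Schur's lemma. The remaining claims follow from
\[
0\neq\End(\theta L)\cong\Hom(L,\theta\theta L)\cong\Hom(L,\theta L)^{\oplus k}.
\qedhere
\]
\end{proof}

\section{A criterion for simple transitive $2$-representations}\label{ssimple}

In this section, $\M$ is a simple transitive $2$-representation of $\cC$, and
$L$ is a simple object of $\Mb$. We fix a self-adjoint $1$-morphism $E$ with
$EL\neq0$ and assume:
\begin{enumerate}[$($a$)$]
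\item $EE\cong E^{\oplus k}\oplus Z$, where $k\geq1$ and $Z$ acts as zero;
\item for every $1$-morphism $F$, each indecomposable summand of $EFE$ is a
summand of $E$ or acts as zero.
\end{enumerate}

\subsection{Projectivity}

\begin{proposition}\label{projective}
The object $N:=EL$ is projective.
\end{proposition}

\begin{proof}
Let $p:P\to N$ be a projective cover. The projective object $EP$ surjects onto
$EN\cong N^{\oplus k}$, so $EP\cong P^{\oplus k}\oplus R$ for some $R$. Applying
$E$ and using (a), we get $ER=0$. Therefore $\Hom(EP,R)\cong\Hom(P,ER)=0$. As
$R$ is a summand of $EP$, this means that $R=0$.

For an object $Y$ of $\Mb$, set
\[
\delta(Y):=\dim\Hom(P,Y)-\dim\Hom(N,Y).
\]
This number is non-negative and additive on direct sums. It is zero exactly
when every morphism $P\to Y$ factors through $p$. In particular, $\delta(L)=0$,
because $p$ is a projective cover. From $EP\cong P^{\oplus k}$,
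$EN\cong N^{\oplus k}$ and adjunction, we have $\delta(EY)=k\,\delta(Y)$. Hence
$\delta(N)=0$. For any $F$, the object $EFN$ lies in $\add(N)$ by (b), so
$k\,\delta(FN)=\delta(EFN)=0$. Thus every morphism $P\to FN$ vanishes on
$\ker p$.

Let $\mathbf{I}$ consist of all morphisms $f$ in $\Mpr$ such that
$\Hom(f,FN)=0$ for every $1$-morphism $F$. This is an ideal. It is
$\cC$-stable, since \eqref{adj} identifies $\Hom(Gf,FN)$ with $\Hom(f,G^*FN)$.
It does not contain $\mathrm{id}_P$, since $p\neq0$. By simple transitivity,
$\mathbf{I}=0$. On the other hand, by the previous paragraph, $\mathbf{I}$
contains any morphism from a projective object to $P$ with image $\ker p$.
Therefore $\ker p=0$.
\end{proof}

\subsection{Equivalence with a cell $2$-representation}

\begin{theorem}\label{criterion}
Let $\cL$ be a left cell with
$\mathbf{N}_{\cL}(\clubsuit)=\add\{FE:F\in\cC\}$. In addition to {\rm(a)} and
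{\rm(b)}, assume:
\begin{enumerate}[$($a$)$]
\setcounter{enumi}{2}
\item every morphism $L\to EL$ has the form $\alpha_L$ for some
$\alpha:\one\to E$.
\end{enumerate}
Then $\M$ is equivalent to $\mathbf{C}_{\cL}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{projective}, evaluation at $L$ defines a $2$-natural
transformation
\[
\Phi:\mathbf{N}_{\cL}\to\Mpr,\qquad H\mapsto HL,\quad\alpha\mapsto\alpha_L.
\]
We claim that $\Phi$ is full. It is enough to consider morphisms $FEL\to GEL$.
Put $H:=(FE)^*GE\cong EF^*GE$. Adjunction, in $\cC$ and in $\Mb$, identifies
the evaluation map $\Hom_{\cC}(FE,GE)\to\Hom(FEL,GEL)$ with the evaluation map
\[
\Hom_{\cC}(\one,H)\to\Hom(L,HL).
\]
This map splits according to the indecomposable summands of $H$. By (b) and
(c), it is surjective for each of them, and the claim follows.

Since $\Phi$ is full, it sends an object with local endomorphism algebra to an
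indecomposable object or to zero. By transitivity, each indecomposable object
of $\Mpr$ is a summand of some $\Phi(FE)$. So, by the Krull-Schmidt Theorem,
$\Phi$ is essentially surjective. Consequently, $\Phi$ induces an equivalence
$\mathbf{N}_{\cL}/\ker\Phi\to\Mpr$. As $\Mpr$ is simple transitive, $\ker\Phi$
is a maximal proper stable ideal. By Subsection~\ref{scell}, we have
$\mathbf{N}_{\cL}/\ker\Phi=\mathbf{C}_{\cL}$.
\end{proof}

\section{The $D_4$-case}\label{sd4}

\subsection{The main result}

\begin{theorem}\label{main}
A simple transitive $2$-representation $\M$ of $\cS$ is equivalent to one of
$\mathbf{C}_{\cL_e}$, $\mathbf{C}_{\cL_s}$, $\mathbf{C}_{\cL_t}$ and
$\mathbf{C}_{\cL_{w_0}}$.
\end{theorem}

The rest of this section proves the theorem by exhibiting $E$ and $L$ as in
Theorem~\ref{criterion}.

\subsection{The one element cells}

Suppose that both $\theta_s$ and $\theta_t$ act as zero. Then so do all
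$\theta_w$ with $w\neq e$. Take $E=\one$ and any simple $L$. Conditions (a) and
(b) are clear, and (c) is Schur's lemma. Hence
$\M\simeq\mathbf{C}_{\cL_e}$.

Suppose that $\theta_{w_0}$ does not act as zero. Take $E=\theta_{w_0}$ and any
simple $L$ with $EL\neq0$. Condition (a) holds with $k=8$, condition (b)
follows from \eqref{mult}, and (c) from Lemma~\ref{socle}. Hence
$\M\simeq\mathbf{C}_{\cL_{w_0}}$.

\subsection{The remaining cells}

We may now assume that $\theta_{w_0}$ acts as zero, while $\theta_s\oplus\theta_t$
does not.

\begin{lemma}\label{leaf}
Up to swapping $s$ and $t$, there are simple objects $L$ and $K$ in $\Mb$ such
that $\theta_t\theta_sL\cong\theta_tK\neq0$.
\end{lemma}

\begin{proof}
For $r\in\{s,t\}$, let $\ell_r(X)$ be the number of composition factors of $X$,
counted with multiplicity, which $\theta_r$ does not annihilate. Suppose that
$\ell_t(\theta_sL)\geq2$ for all simple $L$ with $\theta_sL\neq0$, and that the
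same holds with $s$ and $t$ swapped. By exactness, every object $X$ then
satisfies
\[
\ell_s(\theta_t\theta_sX)\geq2\,\ell_t(\theta_sX)\geq4\,\ell_s(X).
\]
By symmetry, we may assume that there is an $X$ with $\ell_s(X)>0$. Then
$Y:=\theta_t\theta_sX$ has $\ell_s(Y)>0$, and $\theta_t\theta_sY\cong Y\oplus Y$
by \eqref{mult}. The inequality above, applied to $Y$, becomes
$2\,\ell_s(Y)\geq4\,\ell_s(Y)$, which is absurd.

So, up to swapping $s$ and $t$, there is a simple $L$ with $\theta_sL\neq0$ and
$\ell_t(\theta_sL)\leq1$. We have $\theta_t\theta_sL\neq0$, because $\theta_sL$
is a summand of $\theta_s\theta_t\theta_sL$. Hence exactly one composition
factor $K$ of $\theta_sL$ is not annihilated by $\theta_t$, and exactness gives
$\theta_t\theta_sL\cong\theta_tK$.
\end{proof}

Take this $L$, and let $E=\theta_s\theta_t\theta_s\cong\theta_s\oplus\theta_{sts}$.
Then $E$ is self-adjoint, $EL\neq0$ and
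\[
\add\{FE:F\in\cS\}=\add\{F\theta_s:F\in\cS\}=\mathbf{N}_{\cL_s}(\clubsuit).
\]
By \eqref{mult}, we have $EE\cong E^{\oplus4}\oplus\theta_{w_0}^{\oplus4}$,
which gives (a). Again by \eqref{mult}, any word in $\theta_s$ and $\theta_t$
which begins and ends with $\theta_s$ is a direct sum of copies of $\theta_s$,
$E$ and $\theta_{w_0}$. This gives (b). Finally, adjunction and
Lemma~\ref{leaf} yield
\[
\Hom(L,EL)^{\oplus2}\cong\Hom(L,\theta_s\theta_t\theta_t\theta_sL)
\cong\End(\theta_t\theta_sL)\cong\End(\theta_tK).
\]
The last space has dimension two by Lemma~\ref{socle}, so $\Hom(L,EL)$ has
dimension one. By the same lemma, the $2$-morphism
$\one\xrightarrow{\eta}\theta_s\hookrightarrow E$ is non-zero when evaluated at
$L$. Thus (c) holds, and Theorem~\ref{criterion} gives
$\M\simeq\mathbf{C}_{\cL_s}$. If $s$ and $t$ were swapped in Lemma~\ref{leaf},
we get $\M\simeq\mathbf{C}_{\cL_t}$ instead. This proves
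Theorem~\ref{main}. \qed

\begin{thebibliography}{MMMTZ}

\bibitem[CR]{CR} J.~Chuang, R.~Rouquier. Derived equivalences for symmetric
groups and $\mathfrak{sl}_2$-categorification. Ann. of Math. (2) \textbf{167}
(2008), 245--298.

\bibitem[De]{De} M.~Demazure. Invariants sym\'etriques entiers des groupes de
Weyl et torsion. Invent. Math. \textbf{21} (1973), 287--301.

\bibitem[El]{El} B.~Elias. The two-color Soergel calculus. Compos. Math.
\textbf{152} (2016), 327--398.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann.
Simple transitive $2$-representations of small quotients of Soergel bimodules.
Trans. Amer. Math. Soc. \textbf{371} (2019), 5551--5590.

\bibitem[MaMa]{MaMa} M.~Mackaay, V.~Mazorchuk. Simple transitive
$2$-representations for some $2$-subcategories of Soergel bimodules. J. Pure
Appl. Algebra \textbf{221} (2017), 565--587.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer,
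X.~Zhang. Simple transitive $2$-representations of Soergel bimodules for finite
Coxeter types. Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 1585--1655.

\bibitem[MMMZ]{MMMZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, X.~Zhang. Analogues
of centralizer subalgebras for fiat $2$-categories and their
$2$-representations. J. Inst. Math. Jussieu \textbf{19} (2020), 1793--1829.

\bibitem[MT]{MT} M.~Mackaay, D.~Tubbenhauer. Two-color Soergel calculus and
simple transitive $2$-representations. Canad. J. Math. \textbf{71} (2019),
1523--1566.

\bibitem[MM1]{MM1} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of
finitary $2$-categories. Compos. Math. \textbf{147} (2011), 1519--1545.

\bibitem[MM2]{MM2} V.~Mazorchuk, V.~Miemietz. Additive versus abelian
$2$-representations of fiat $2$-categories. Mosc. Math. J. \textbf{14} (2014),
595--615.

\bibitem[MM3]{MM3} V.~Mazorchuk, V.~Miemietz. Endomorphisms of cell
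$2$-representations. Int. Math. Res. Not. (2016), no.~24, 7471--7498.

\bibitem[MM5]{MM5} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of
finitary $2$-categories. Trans. Amer. Math. Soc. \textbf{368} (2016),
7623--7644.

\bibitem[Mi]{Mi} V.~Miemietz. Categorification in representation theory.
Preprint (2026), arXiv:2608.19830.

\bibitem[So1]{So92} W.~Soergel. The combinatorics of Harish-Chandra bimodules.
J. Reine Angew. Math. \textbf{429} (1992), 49--74.

\bibitem[So2]{So07} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare
Bimoduln \"uber Polynomringen. J. Inst. Math. Jussieu \textbf{6} (2007),
501--525.

\bibitem[Zi]{Zi} J.~Zimmermann. Simple transitive $2$-representations of
Soergel bimodules in type $B_2$. J. Pure Appl. Algebra \textbf{221} (2017),
666--690; arXiv:1509.01441.

\end{thebibliography}

\end{document}
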